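\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\DeclareMathOperator{\tw}{tw}
\newcommand{\sub}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sparse graphs have chordless cycles of length linear in their tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $d$-degenerate graph with no chordless cycle of length greater than~$\ell$ has tree-width $O(d\ell)$. Up to the absolute constant, this is best possible for all $d\geq 2$ and $\ell\geq 4$.
\end{abstract}

\section{Introduction}

A graph of tree-width $k\geq 2$ has a cycle of length greater than~$k$, by a theorem of Birmel\'e~\cite{birmele}. If we want the cycle to be chordless, some sparsity is needed, as complete bipartite graphs show. In this paper we determine how the length of a longest chordless cycle depends on tree-width and degeneracy.

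Call a graph \emph{$\ell$-chordal} if all its chordless cycles have length at most~$\ell$. Bodlaender and Thilikos~\cite{bt} bounded the tree-width of these graphs in terms of~$\ell$ and the maximum degree. Kosowski, Li, Nisse and Suchan~\cite{klns} and Seymour~\cite{seymour} brought the bound down to the product of the two. Wei{\ss}auer~\cite{weissauer} then proved that a much weaker kind of sparsity is enough:
\begin{equation}\label{weissauer}
\text{$\forall \ell,s$: The $\ell$-chordal graphs with no $K_{s,s}$ subgraph have bounded tree-width.}
\end{equation}

By a theorem of K\"uhn and Osthus~\cite{ko}, the graphs in~(\ref{weissauer}) are \emph{$d$-degenerate} for some $d=d(\ell,s)$: each of their subgraphs has a vertex of degree at most~$d$. Since degeneracy never exceeds tree-width, the quantitative question behind~(\ref{weissauer}) is how far apart these two parameters can be. The best bound we know of in the literature is due to Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rz\c{a}\.{z}ewski~\cite{glppr}, who showed that $d$-degenerate $\ell$-chordal graphs have tree-width $(d\ell)^{O(\ell)}$. Bonamy et al.~\cite{bonamy} used this to make the bound in~(\ref{weissauer}) polynomial in~$s$ for fixed~$\ell$. In a qualitative direction, Chudnovsky and Maier~\cite{cm} extended~(\ref{weissauer}) to graphs with few distinct lengths of chordless cycles.

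We show that, up to a constant factor, the bound known for maximum degree holds for degeneracy as well.

\begin{theorem}\label{main}
There is an absolute constant~$C$ such that, for all $d\geq 1$ and $\ell\geq 3$, every $d$-degenerate $\ell$-chordal graph has tree-width at most $Cd\ell$.
\end{theorem}

This is optimal, apart from the value of~$C$, for all $d\geq 2$ and $\ell\geq 4$. We make no attempt to keep~$C$ small. As a consequence, the bound in~(\ref{weissauer}) is polynomial in~$\ell$.

\begin{corollary}\label{bipartite}
For every bipartite graph~$F$ there is a~$c$ such that, for all $\ell\geq 3$, every $\ell$-chordal graph of tree-width at least~$\ell^c$ has a subgraph isomorphic to~$F$.
\end{corollary}

The proof draws on three familiar techniques: random paths between the vertices of a well-linked set, as in Grohe and Marx~\cite{gm}; the duality between flows and length functions, as in Leighton and Rao~\cite{lr}; and the deletion of non-expanding sets, see~\cite{krivelevich}. Section~\ref{sec:def} sets up a language for these, and Section~\ref{sec:proof} proves Theorem~\ref{main}. Its optimality and Corollary~\ref{bipartite} are treated in Section~\ref{sec:sharp}, and Section~\ref{sec:open} lists some questions.

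\section{Notation and definitions}\label{sec:def}

Graphs are finite, and only auxiliary graphs may have loops. We identify paths with their vertex sets. Two sets of vertices \emph{touch} if they intersect or are joined by an edge. The notation $O(\cdot)$ hides absolute constants only.

Until the end of Section~\ref{sec:proof} we fix an $\ell$-chordal graph $G=(V,E)$, where $\ell\geq3$, and an orientation of~$G$ in which all out-degrees are less than~$d$. As a $d$-degenerate graph can be oriented with out-degrees less than~$2d$, it suffices to prove $\tw(G)=O(d\ell)$. We write $X\to Y$ if~$Y$ contains a vertex of~$X$ or an out-neighbour of one. So $X$ and~$Y$ touch if and only if $X\to Y$ or $Y\to X$.

All measures are non-negative and finitely supported. The \emph{load} of a measure~$f$ on sets of vertices is $\max_v f\{Y: v\in Y\}$. We use the orientation only through the following fact:
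\begin{equation}\label{load}
\text{If $f$ has load at most $\phi$, then $f\{Y: X\to Y\}\leq d|X|\phi$ for all $X\sub V$.}
\end{equation}
We write $\ip fg$ for the $(f\otimes g)$-mass of the pairs of sets that touch.

\paragraph{Systems.}
Let $(\Omega,\pi)$ be a finite probability space of \emph{labels}, with $\pi>0$, and let $u\colon\Omega\to V$. A \emph{link} from $x\in\Omega$ to $y\in\Omega$ consists of a connected set $Q\sub V$ containing $u(x)$ and~$u(y)$, its \emph{body}, and a set $Q^+\supseteq Q$ of vertices, its \emph{shadow}. Unless we say otherwise, $Q^+=Q$. A \emph{flow} is a measure on links. The load of a flow refers to shadows, while touching and~$\to$ refer to bodies.

For $\Delta\geq 1$, a \emph{$(\phi,\Delta,\delta)$-system} is a triple $(\Omega,\pi,u)$ together with a set of links, closed under reversal, such that flows on these links satisfy the following.
\begin{enumerate}[(S1)]
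\item For any measures $\mu,\nu\leq\pi$ of equal mass~$m$, there is a flow of mass at least $m-\delta$ and load at most~$\phi$ whose start and end marginals are at most $\mu$ and~$\nu$.
\item For $\mu=\nu=\pi$, this flow can be chosen so that the links from~$x$ to~$y$ have mass at most $\Delta\pi(x)\pi(y)$, for all $x,y\in\Omega$.
\end{enumerate}
One should think of $1/\phi$ as the connectivity of the system, and of~$\Delta$ as the extent to which the end of a link remembers its start. The system is \emph{$L$-short} if all its bodies are induced paths on at most~$L$ vertices.

The \emph{norm} $\|f\|$ of a flow in the system is the least~$\lambda$ such that~$f$ has load at most $\lambda\phi$ and both marginals at most $\lambda\pi$. A \emph{unit flow} has norm at most~1. A \emph{price} is a non-negative function~$q$ on the disjoint union of $V$ and~$\Omega$. The price of a link is $q(x)+q(Q^+)+q(y)$. With $\|q\|:=\phi\, q(V)+2\sum_x\pi(x)q(x)$ we have
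\begin{equation}\label{duality}
\int q\,df\leq\|q\|\,\|f\|\qquad\text{and}\qquad \|f\|\leq\max_{\|q\|\leq 2}\int q\,df .
\end{equation}
To \emph{follow} a flow~$f$ with start marginal at most~$\mu$ from a label~$x$ means to choose each link~$e$ starting at~$x$ with probability $f(e)/\mu(x)$, and to fail with the remaining probability.

A system $(\Omega^*,\pi^*,u^*)$ \emph{lies over} $(\Omega,\pi,u)$ if every $x\in\Omega^*$ has a \emph{projection} $\bar x\in\Omega$ and a \emph{tail}~$T_x$ such that the law of~$\bar x$ under~$\pi^*$ is at most~$2\pi$, and $T_x$ is an induced path from $u^*(x)$ to~$u(\bar x)$. If these two vertices coincide, the tail may be empty. So two systems with the same $(\Omega,\pi,u)$ lie over each other, with empty tails.

\paragraph{Expansion.}
In a graph whose vertices are labels, a non-empty set~$A$ is \emph{weak} if $\pi(A)<0.8$ and its neighbours outside~$A$ have measure less than $\pi(A)/100$. If there are no weak sets, then for every integer $\rho\geq0$,
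\begin{equation}\label{growth}
\text{the ball of radius $100\rho$ around $A$ has measure at least $\min\{0.8,\,2^\rho\pi(A)\}$.}
\end{equation}

\begin{lemma}\label{prune}
Let $\delta\leq0.02$, and let $\Gamma$ be a graph on~$\Omega$ with an edge between any two disjoint sets of measure~$>\delta$. Let $Z,A_1,\dots,A_m$ be disjoint sets such that $\pi(Z)\leq0.1$ and each~$A_j$ is weak in $\Gamma-Z-A_1-\dots-A_{j-1}$. Then $\pi(A_1\cup\dots\cup A_m)\leq\delta$.
\end{lemma}

\begin{proof}
Otherwise some $A=A_1\cup\dots\cup A_j$ has measure in $(\delta,0.82]$. Its neighbours outside $A\cup Z$ have measure less than $0.01$. This leaves a set of measure at least $0.07$ with no edge to~$A$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The proof rests on four lemmas. The first one builds a chordless cycle. It uses a system whose links rarely touch to string together many independent copies of a random path, so that this path cannot often be long.

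Let $P,P'\sub V$ be two sets that do not touch. A \emph{bridge} between them is an induced path in which the first vertex is the only one touching~$P$ and the last vertex is the only one touching~$P'$. A bridge is disjoint from $P\cup P'$. Sets that touch have no bridge. A random concatenation of links is identified with the union of their bodies, and its norm is that of the flow recording how often each link is used in expectation.

\begin{lemma}\label{cycle}
For every $\eta>0$ there is a~$C$ with the following property. Suppose that $0<\beta\leq1/(C\Delta)$ and that $\ip f{f'}\leq\beta$ for all unit flows $f,f'$ of a $(\phi,\Delta,0.01)$-system. Then there is a random concatenation of $O(1)$ links, of norm $O(1)$ and with start distribution $\pi_0\leq2\pi$, called a \emph{gate}, for which the following holds.

Let $(x,R,x')$ be random, where $x$ and~$x'$ have law~$\pi_0$ and $R\sub V$ has law~$g$. Assume that
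\begin{enumerate}[\rm (i)]
\item $\ip gf\leq\beta$ for every unit flow~$f$, and
\item $g\{R: X\to R\}\leq\beta+|X|/(C\ell)$ for every subset~$X$ of a possible value of~$R$.
\end{enumerate}
Given $(x,R,x')$, choose independent gates $P,P'$ starting at $x,x'$. Then with probability at most~$\eta$, the set~$R$ contains a bridge between $P$ and~$P'$ on more than $C\beta\ell$ vertices.
\end{lemma}

The lemma also applies to measures on triples $(x,R,x')$ whose marginals are at most~$\pi_0$, as we can add triples with $R=\emptyset$.

The second lemma turns the absence of long bridges into a short system. It involves two systems: $\Sigma^*$ supplies the gates, and $\Sigma$ supplies the links to be shortened. The connectivity of the new system depends on~$\Sigma$ alone, so nothing is lost if we repeat the operation with the same~$\Sigma$.

\begin{lemma}\label{shorten}
For every $\delta\in(0,0.01]$ there is a~$C$ with the following property. Let $\Sigma$ be a $(\phi,\Delta,\delta)$-system, let $\Sigma^*$ be a $(\phi^*,\Delta,0.01)$-system over~$\Sigma$, and let~$\tau$ be the law of the tail of a random label of~$\Sigma^*$. Let $0<\beta\leq1/(C\Delta)$. Assume that for all unit flows $f$ of~$\Sigma$ and $f^*,g^*$ of~$\Sigma^*$, and every subset~$X$ of a tail or of a body of~$\Sigma$,
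\begin{enumerate}[\rm (a)]
\item $\ip{f^*}{g^*}$, $\ip{f^*}f$ and $\ip{f^*}\tau$ are at most~$\beta$;
\item $f\{Y:X\to Y\}$ and $\tau\{Y:X\to Y\}$ are at most $\beta+|X|/(C\ell)$;
\item $\tau\{Y:X\to Y\}\leq1/(C\Delta)$.
\end{enumerate}
Then there is a $C\beta\ell$-short $(22\phi,\Delta,12\delta)$-system over~$\Sigma$. Each of its links arises from five links of~$\Sigma$, by taking the union of their shadows and a subset of the union of their bodies. The tail of a random label lies in the union of the bodies of two random links of~$\Sigma$ whose norms add up to at most~$10$.
\end{lemma}

The last two lemmas show that a short system exists if the tree-width is too large, and that it cannot exist.

\begin{lemma}\label{exists}
Let $k=\tw(G)+1$. If $d\ell/k$ is below a suitable positive absolute constant, then for some~$\Delta$ there is an $(\ell/\Delta)$-short $(O(1/k),\Delta,10^{-7})$-system.
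\end{lemma}

\begin{lemma}\label{none}
If $d\ell\phi_0$ is below a suitable positive absolute constant, then there is no $(\ell/\Delta)$-short $(\phi_0,\Delta,10^{-7})$-system, for any~$\Delta$.
\end{lemma}

Together, Lemmas~\ref{exists} and~\ref{none} bound $d\ell/k$ away from zero, which proves Theorem~\ref{main}.

\subsection{Proof of Lemma~\ref{cycle}}

We first show that a concatenation of links can forget its start exponentially fast.

\begin{lemma}\label{chain}
Given a $(\phi,\Delta,0.01)$-system and positive integers $r_1,\dots,r_m$, there is a Markov chain $x_0,P_1,x_1,\dots,P_m,x_m$ such that $x_0$ has law at most~$2\pi$, each~$P_i$ is a concatenation of $O(r_i)$ links from $x_{i-1}$ to~$x_i$ and has norm $O(2^ir_i)$, and
\[
\Pr(x_i=y\mid x_{i-1}=x)\leq\max\{1.25,\,2^{-r_i}\Delta\}\,\pi(y).
\]
\end{lemma}

\begin{proof}
Apart from the bounds on norms, the requirements define a compact convex set of consistent laws for the triples $(x_{i-1},P_i,x_i)$, and any such laws are realised by a Markov chain. It suffices to show that, for every price~$q$ with $\|q\|\leq2$, they can be met using only links of price at most~200. Indeed, let $f_i$ be the flow of~$P_i$. For prices $q_i$ with $\sum\|q_i\|\leq2$, taking $q=\sum q_i$ then gives $\sum_i2^{-i}r_i^{-1}\int q_i\,df_i=O(1)$. By the minimax theorem one chain achieves this for all such prices, and~(\ref{duality}) bounds the norms.

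Join two labels in a graph~$\Gamma$ if there is a link of price at most~200 between them. A unit flow has mass at most $0.01$ on the other links. So by (S1), any two sets of measure $>0.02$ are joined by an edge. As long as possible, delete from~$\Gamma$ a weak set, or a single label whose remaining neighbours have measure less than $1/(4\Delta)$. Let~$Z$ be the set of labels deleted singly.

In the flow from (S2), the links of price at most~200 from some $x\in Z$ to some~$y$ have mass at least $\pi(Z)-0.02$. Those for which $y$ was still present when $x$ was deleted have mass at most $\pi(Z)/4$. So do those for which $y\in Z$ was deleted before~$x$. For all the others, $x$ was a neighbour of a weak set when that was deleted, so they have mass at most $0.01$. Hence $\pi(Z)\leq0.06$, and by Lemma~\ref{prune} the remaining graph has measure at least $0.92$.

Choose $x_0$ according to~$\pi$ conditioned on the remaining graph. Choose $x_i$ according to~$\pi$ conditioned on the ball of radius $100(r_i+2)$ around the neighbourhood of~$x_{i-1}$ in that graph. By~(\ref{growth}), this chain is as required.
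\end{proof}

We now prove Lemma~\ref{cycle}. Choose an integer~$t_0$ large in terms of~$\eta$, and then $C$ large in terms of~$t_0$. Put
\[
t_j:=2^jt_0,\qquad n_j:=\lfloor 1/(\beta t_j^{50})\rfloor ,
\]
and let $h$ be minimal with $n_h\leq t_h^8$. Then $h\geq1$, and $n_j\geq t_j^7$ for all $j\leq h$.

\paragraph{The network.}
We build a random graph with layers $V_0,U_0,V_1,U_1,\dots,V_h,U_h$, listed from bottom to top, where $|V_j|=2n_j$ and $|U_j|=t_j^7n_j$. We call its vertices \emph{nodes}. The steps from $V_j$ to~$U_j$ and from $U_j$ to~$V_{j+1}$ form \emph{stage~$j$}.

Apply Lemma~\ref{chain} with $r_1=1$, followed by the value~$t_j$ for each step of stage~$j$. The gate is $(x_0,P_1,x_1)$, and $x_1,x_2,\dots$ correspond to the layers. The steps of stage~$j$ have norm at most~$t_j^3$. We write~$\sigma$ for the law of the chain in the layer under consideration, and call a label~$y$ \emph{rare} in $V_j$ or~$U_j$ if $\sigma(y)<\pi(y)/t_j$.

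Take $n_0$ independent copies of the experiment $(x,R,x',P,P')$ and call them \emph{objects}. Each object provides two nodes of~$V_0$, labelled by the ends of its two gates. The nodes of the other layers receive independent labels of law~$\sigma$. Consider two nodes in consecutive layers with non-rare labels, $y$ below and $z$ above, and let~$N$ be the size of the upper layer. We join them, independently of other pairs, with probability
\[
\frac DN\cdot\frac{\Pr(z\mid y)}{\sigma(z)},\qquad\text{where } D:=\begin{cases}t_j^{12}&\text{from $V_j$ to $U_j$,}\\ t_j^3&\text{from $U_j$ to $V_{j+1}$.}\end{cases}
\]
The edge receives a \emph{body}, sampled from the corresponding step of the chain given $y$ and~$z$. The second factor above is at most $\kappa_j:=2t_j\max\{1.25,2^{-t_j}\Delta\}$. As $\Delta\beta\leq1$, we have $\kappa_j\leq3n_j/t_j^6$, so the probabilities are at most~1, and $\kappa_j\beta\leq t_j^{-49}$.

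All our estimates come from the following observation. Fix a forest of potential edges that does not contain both nodes of an object. The probability that it is present, with prescribed non-rare labels~$y_v$ and bodies~$P_e$, is
\[
\prod_e\frac{D_e}{N_e}\cdot\prod_v\sigma(y_v)\prod_{e=vw}\frac{\Pr(y_v,P_e,y_w)}{\sigma(y_v)\sigma(y_w)} .
\]
Without the first product, this is the law of the chain run along the forest. Under this law every edge is distributed as its step, and different components are independent. Hence two disjoint edges of stages at most~$j$ have touching bodies with probability at most $t_j^6\beta$ if they are in different components. If they are separated by an edge of stage~$j'$, the bound is $\kappa_{j'}t_j^6\beta$.

The two nodes of an object behave similarly. Given all of an object except one gate, the end of that gate has law at most $2\Delta\pi$, which is at most $2t_0\Delta\sigma$ on non-rare labels. So we may treat it as independent at the cost of a factor $2t_0\Delta$, and $2t_0\Delta\beta\leq t_0^{-49}$.

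\paragraph{Live nodes.}
Delete, simultaneously,
\begin{itemize}
\item every edge whose body touches the body of a disjoint edge of the same or a higher stage;
\item every node of $V_j$ or $U_j$ with more than $(1+1/t_j)D$ upward edges;
\item for $j<h$, every node of $U_j$ with more than $t_j^9$ downward edges, and every node of $V_{j+1}$ with more than $t_j^{11}/8$ downward edges.
\end{itemize}
Let $m(v)\in[0,1]$ be the number of remaining upward paths from~$v$ to~$U_h$, divided by the product of the numbers $(1+1/t_j)D$ over the steps above~$v$. For $v\in V_0$, the expectation of $m(v)$ is $1-O(1/t_0)$ times the probability of the following event: if we plant a run of the chain on a fixed upward path from~$v$, then it has no rare label and none of it is deleted.

This event fails with probability $O(1/t_0)$. To see this, consider stage~$j$ and write $t=t_j$. Rare labels occur with probability $O(1/t)$. Upward degrees are too large with probability $O(t^2/D)=O(1/t)$, by Chebyshev's inequality. The two downward degrees have expectations $O(t^5)$ and $O(t^{10})$, so they are too large with probability $O(1/t)$. Finally, let $e$ be one of the at most $2j+2$ planted edges of stage at most~$j$. In expectation, $O(t^{12}n_j)$ edges of stage~$j$ avoid both the planted path and the other node of the object of~$v$. Each touches~$e$ with probability at most $t^6\beta$. The other edges of stage~$j$ that are disjoint from~$e$ number $O(t^{12})$ in expectation. Each is separated from~$e$ by a planted edge of stage $j-1$ or~$j$, or by the object, so it touches~$e$ with probability $O(t^{-43})$. Summing over $e$ and~$j$ proves the claim.

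Give $V_0$ the threshold $1/2$, and lower the threshold by $1/t_j$ in each step of stage~$j$. All thresholds are positive. Call a node~$v$ \emph{live} if $m(v)$ is at least the threshold of its layer. Then a node of~$V_0$ is live with probability $1-O(1/t_0)$. Since $m(v)$ is the sum of~$m$ over the remaining upper neighbours of~$v$, divided by $(1+1/t_j)D$,
\begin{equation}\label{live}
\text{every live node below $U_h$ has at least $D/t_j$ remaining edges up to live nodes.}
\end{equation}

Let $\mathcal E$ be the event that, before the deletions, no two disjoint edges of stage~$h$ have touching bodies, and any two nodes of~$V_h$ with non-rare labels have at least~$n_h$ common neighbours in~$U_h$. We claim that $\Pr(\mathcal E)=1-O(1/t_0)$. Write $t=t_h$. The expected number of touching pairs is $O(t^{30}n_h^2\beta)=O(t^{-12})$. As $\Delta\leq1/\beta\leq2^t$, the last step of the chain has $\Pr(z\mid y)\leq1.25\pi(z)$. Hence the rare labels of~$U_h$ have $\pi$-measure at most $0.21$. For any $y,y'$, the sum of $\min\{\Pr(z\mid y),\Pr(z\mid y')\}$ over the non-rare~$z$ is therefore at least $0.75-1.25\cdot0.21>0.48$. By the Cauchy--Schwarz inequality, the number of common neighbours of two nodes with given non-rare labels is binomial with mean at least $0.2\,t^{24}/|U_h|\geq0.2\,t^9$. The claim follows from Chernoff's bound.

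\paragraph{Selecting objects.}
Suppose for a contradiction that an object has a bridge~$J$ with $|J|>C\beta\ell$ with probability greater than~$\eta$. Let $M:=4\ell/(\eta n_0)\leq C\beta\ell$. In each object that has such a bridge, fix one, and \emph{select} the object independently with probability $M/|J|$. Call an object \emph{clean} if
\begin{itemize}
\item its set~$R$ touches no body of an edge, and each of its gates touches only bodies of edges at the node of that gate;
\item its gates touch no gate or set~$R$ of another object, and its set~$R$ touches no gate of another object;
\item no other selected object has a bridge~$J$ with $J\to R$.
\end{itemize}
By (i), the first condition fails with probability $O(\sum_jt_j^{15}n_j\beta+t_0^{16}\Delta\beta)$ and the second with probability $O(n_0\beta)$. By (ii), the third fails with probability at most $n_0\beta+n_0M/(C\ell)$. All of these are $O(1/t_0)$.

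Give weight~$|J|$ to each object that is selected and clean and has two live nodes. The coin that selects an object affects neither its own cleanness nor the network. So the expectation of the total weight times the indicator of~$\mathcal E$ is at least $n_0M(\eta-O(1/t_0))\geq2\ell$. Fix an outcome in~$\mathcal E$ with total weight at least~$2\ell$, and discard the objects without weight.

\paragraph{Joining objects.}
Regard each object as an edge between its two nodes. For $j=0,\dots,h$ we construct disjoint paths, called \emph{strings}, made of objects and remaining edges of stages less than~$j$. Their ends will be live nodes of~$V_j$, and their other nodes will lie below~$V_j$. For $j=0$ the strings are the objects.

Let $j<h$, $t=t_j$ and $a=t^{11}$. By~(\ref{live}) we may keep exactly~$a$ edges from each end to live nodes of~$U_j$, and ignore the others. Initially all strings are \emph{fresh} and all nodes of~$U_j$ are \emph{unused}. A fresh string is discarded as soon as one of its ends has more than $a/4$ used neighbours. While there is a fresh string, pick one, declare it no longer fresh, and treat its two ends alternately until both are \emph{closed}. An end is treated as follows.
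\begin{itemize}
\item If at least $a/4$ of its unused neighbours are adjacent to no end of a fresh string, \emph{reserve} these and close the end.
\item Otherwise choose, uniformly at random, an unused neighbour that is adjacent to an end of a fresh string. Use it to append that string, which ceases to be fresh and provides the new end.
\end{itemize}
When an end is treated, at most two nodes have been used since it last belonged to a fresh string. So it has at least $a/2$ unused neighbours, and the random choice is among at least $a/4$ nodes. Every end is treated at most once, so every node is used with probability at most $t^9\cdot4/a=4/t^2$. By Markov's inequality, each string is discarded with probability at most $32/t^2$. Fix an outcome in which at most this fraction of the weight is lost.

A reserved node is never used later, and it can be reserved only by the two ends of one string. Assign to each reserved node a live neighbour in~$V_{j+1}$, using~(\ref{live}). Any $m$ closed ends reserve at least $ma/8$ nodes, and these are assigned at least $m$ distinct nodes. By Hall's theorem, all closed ends can be extended disjointly, through reserved nodes, to live nodes of~$V_{j+1}$.

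We reach $V_h$ with at most $n_h$ strings of total weight greater than~$\ell$. By~$\mathcal E$, we can join them into one cycle through distinct nodes of~$U_h$. For each segment of this cycle between consecutive objects, take the union of the bodies of its edges and the gates at its two ends. These sets are connected. By the deletions, cleanness and~$\mathcal E$, no two of them touch, no two bridges touch, and a bridge touches these sets only through its own two gates. Connecting consecutive bridges by shortest paths through these sets therefore yields a chordless cycle of~$G$ that contains all the bridges. It is longer than~$\ell$, a contradiction.
\qed

\subsection{Proof of Lemma~\ref{shorten}}

Let $c$ be a large absolute constant. Apply Lemma~\ref{cycle} to~$\Sigma^*$ with $\eta=\delta^3/16$ and with $c\beta$ in place of~$\beta$. We take $C$ large compared with $\delta^{-3}$ and with $c$ times the constant of that lemma. Let $L:=C\beta\ell$. In this proof $\pi$ and~$u$ belong to~$\Sigma$.

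A random \emph{arm}~$\xi$ is obtained as follows. Choose a gate~$P$, with start~$x$. The law of~$\bar x$ is at most~$4\pi$, so by scaling (S1) there is a flow of~$\Sigma$ from this law to~$\pi$, of norm at most~4 and mass at least $1-4\delta$. Follow it from~$\bar x$, and then follow the flow from (S2), arriving at a label~$z$. Let $B$ be the union of the two bodies. Let $\lambda$ be the law of~$\xi$ restricted to success. It has mass at least $1-5\delta$, and its $z$-marginal is at most~$\pi$. The new labels are the successful arms. Their distribution $\pi'\leq2\lambda$ is proportional to~$\lambda$, and $\xi$ has projection~$z$.

Let $A$ be the final segment of~$T_x$ that starts at its last vertex touching~$P$; it is empty if $T_x$ is. If $B$ touches~$P$, let $S:=\emptyset$. Otherwise let $S$ be the shortest initial segment of~$A$ that touches~$B$; then $S\cap B=\emptyset$. Let $H$ be a shortest path in~$B$ from a vertex touching $P\cup S$ to~$u(z)$. We let $u'(\xi)$ be the first vertex of~$H$, and $H$ the tail of~$\xi$. The assertion about tails follows.

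Two arms $\xi,\xi'$ and a link~$e$ of~$\Sigma$ from $z$ to~$z'$, with body~$Q$, determine a new link from $\xi$ to~$\xi'$. Its body~$\widehat Q$ is a shortest path from $u'(\xi)$ to $u'(\xi')$ in $H\cup Q\cup H'$, and its shadow is the union of the shadows of the five links of~$\Sigma$ involved. The new system consists of the new links with $|\widehat Q|\leq L$. For a flow~$f$ of~$\Sigma$, put
\[
g_f(\xi,e,\xi'):=f(e)\,\frac{\lambda(\xi)}{\pi(z)}\,\frac{\lambda(\xi')}{\pi(z')} .
\]

\medskip
\emph{Claim:} If $\|f\|\leq2$, then the triples with $|\widehat Q|>L$ have $g_f$-mass at most $\delta^3/4$.

\begin{proof}[Proof of Claim]
Let $A_L$ consist of the first $\lfloor L\rfloor$ vertices of~$A$, or of all of them if there are fewer. Call a triple \emph{bad} if $P\cup A_L$ touches $Q\cup B'\cup T_{x'}\cup P'$, or if the same holds with the two arms exchanged.

The set $P\cup A_L$ is determined before the flow from (S2) is followed. So under~$g_f$, the joint law of $(P,A_L)$ and $(e,\xi')$ is at most $\Delta$ times the product of the law of $(P,A_L)$ and the measure $f(e)\lambda(\xi')/\pi(z')$. The latter has marginals at most $f$ and~$2\lambda$. Under this product, contacts that involve $P$ or~$P'$ have mass $O(\beta)$ by~(a). The event $A_L\to Q\cup B'\cup T_{x'}$ has mass $O(\beta)$ by~(b), and the event $Q\cup B'\cup T_{x'}\to A_L$ has mass $O(1/(C\Delta))$ by~(c). Hence bad triples have $g_f$-mass $O(1/C)$.

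Consider a triple that is not bad and has $|\widehat Q|>L$. Let $J$ be a shortest path in $S\cup H\cup Q\cup H'\cup S'$ from a vertex touching~$P$ to a vertex touching~$P'$. It is a bridge. If $|S|>L$, then $J$ has to start along the first $\lfloor L\rfloor+1$ vertices of~$S$; similarly for~$S'$. Otherwise $S\sub A_L$ and $S'\sub A'_L$, and $J$ contains a path from $u'(\xi)$ to $u'(\xi')$ in $H\cup Q\cup H'$. In each case $|J|>L$.

Now let $R:=T_x\cup B\cup Q\cup B'\cup T_{x'}$. Under $g_f/2$, the marginals of $x$ and~$x'$ are at most~$\pi_0$, and given $(x,R,x')$, the sets $P$ and~$P'$ are independent gates. The set~$R$ is a union of seven sets, each with law bounded by a constant multiple of~$\tau$ or of a unit flow of~$\Sigma$. So (a) and~(b) imply (i) and~(ii) of Lemma~\ref{cycle}. Thus bridges on more than~$L$ vertices have $g_f$-mass at most $\delta^3/8$.
\end{proof}

To verify (S1), let $\mu,\nu\leq\pi'$ have mass~$m$. Their projections $\bar\mu,\bar\nu$ are at most~$2\pi$, so there is a flow~$f$ from $\bar\mu$ to~$\bar\nu$ of norm at most~2 and mass at least $m-2\delta$. Give the triple $(\xi,e,\xi')$ the mass $f(e)\mu(\xi)\nu(\xi')/(\bar\mu(z)\bar\nu(z'))$. Discarding the triples with $\bar\mu(z)<\delta\pi(z)$ or $\bar\nu(z')<\delta\pi(z')$ costs at most~$2\delta$. What remains is at most $4\delta^{-2}g_f$, so discarding the triples with $|\widehat Q|>L$ costs at most~$\delta$. The load is at most $2\phi+2\cdot10\phi$.

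For (S2), take $g_f$, where $f$ is the flow of~$\Sigma$ given by~(S2). It has mass at least $1-11\delta$, load at most $22\phi$ and marginals at most $\lambda\leq\pi'$, and it gives mass at most $\Delta\lambda(\xi)\lambda(\xi')$ to each pair of arms. Discarding the long links again costs at most~$\delta$.
\qed

\subsection{Proof of Lemma~\ref{exists}}

We start by showing that two independent random induced paths of small load rarely touch, however long they are.

\begin{lemma}\label{rare}
Let $f,g$ be measures of mass at most~$1$ and load at most~$\phi$ on induced paths. Then $\ip fg\leq25\sqrt{d\ell\phi}$.
\end{lemma}

\begin{proof}
We may assume that $\gamma:=d\ell\phi\leq1$. As $G$ is $\ell$-chordal, no connected set touches an induced path on at least~$\ell$ vertices in precisely its two ends.

Give every path a direction. Call a triple $(P,Q_1,Q_2)$ of paths \emph{bad} if $P$ has a subpath $p_0\dots p_m$ with $m>\ell$ in which precisely~$p_0$ touches~$Q_1$ and precisely~$p_m$ touches~$Q_2$. Fix $Q_1,Q_2$, and fix such a subpath in each~$P$ that completes a bad triple. Any two of these subpaths, $p_0\dots p_m$ and $p'_0\dots p'_{m'}$, touch. For otherwise the union of $Q_1$, $Q_2$ and the second would touch the first in precisely its ends. Choose $p_i,p'_j$ touching with $i+j$ minimal. Then $i,j\leq\ell$, as otherwise $p_0\dots p_ip'_j\dots p'_0$ is a long induced path touching~$Q_1$ in precisely its ends. So the initial segments $p_0\dots p_\ell$ touch pairwise. If $\mu$ is the $f$-mass of these paths~$P$, then~(\ref{load}) gives $\mu^2\leq4\gamma\mu$. Hence bad triples have $(f\otimes g\otimes g)$-mass at most~$4\gamma$.

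Now fix~$P$. Let $a$ be the $g$-mass of the paths touching~$P$, and $b$ the mass of the pairs that form a bad triple with~$P$. Let $P^*$ be a subpath on at most $\ell+1$ vertices that touches paths of the largest possible $g$-mass~$a^*$. Suppose that the first vertex of~$P$ touching~$Q_1$ comes no later than the first vertex~$v$ touching~$Q_2$. Then the triple is bad, or $Q_1$ touches~$v$ or one of the $\ell$ vertices before it. Thus $a^2/2\leq b+aa^*$, and so $a\leq2a^*+\sqrt{2b}$. If $f^*$ is the law of~$P^*$, integration gives $\ip fg\leq2\ip{f^*}g+\sqrt{8\gamma}$. We apply the same argument to $g$ and~$f^*$, and then~(\ref{load}), to obtain $\ip fg\leq16\gamma+3\sqrt{8\gamma}\leq25\sqrt\gamma$.
\end{proof}

We use the following consequence of the tree-width duality theorem~\cite{st}; one takes for~$W$ a smallest set meeting every element of a bramble of maximum order.

\begin{theorem}[see~\cite{hw}]\label{linked}
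There is a set~$W$ of $k=\tw(G)+1$ vertices such that any $A,B\sub W$ with $|A|=|B|$ are joined by $|A|$ disjoint paths.
\end{theorem}

Let $\pi$ be uniform on~$W$ and let $u$ be the identity. Then (S1) holds with load $1/k$ and without loss of mass. Indeed, $k\mu$ and $k\nu$ are convex combinations of indicators of sets of sizes $\lfloor km\rfloor$ and $\lceil km\rceil$, in the same proportions, and we can pair these sets up. Put $\delta:=10^{-9}$.

\paragraph{Two systems on $W$.}
For a weight function $w\colon V\to\mathbb R_{\geq0}$, let $\Gamma_j(w)$ be the graph on~$W$ in which $x$ and~$y$, possibly equal, are adjacent if they lie in touching connected sets of weight at most $1+2^{-j}$ each. Degrees count neighbours. If $w(V)\leq\delta k$, then by Theorem~\ref{linked} this graph has an edge between any two sets of measure~$>\delta$.

We define pairs $(w_j,W_j)$, starting from $w_0=0$ and $W_0=W$. Call $q\colon V\to\mathbb R_{\geq0}$ \emph{admissible} in round~$j$ if $q(V)\leq2^{-j-1}\delta k$. Let $H_j(q)$ be a graph obtained from $\Gamma_{j+1}(w_j+q)[W_j]$ by deleting weak sets until there are none. Round~$j$ \emph{can be reduced to~$b'$} if, for some admissible~$q$, at most $2^{-j-1}\delta k$ vertices of $H_j(q)$ have degree at least~$b'$. To reduce it, we let $w_{j+1}:=w_j+q$ and let $W_{j+1}$ consist of the other vertices of~$H_j(q)$.

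The total weight never exceeds~$\delta k$. Lemma~\ref{prune}, applied to the weak sets of all rounds so far, shows that $H_j(q)$ has at least $(1-2\delta)k$ vertices. As it has no isolated vertices, no round can be reduced to a number $b'\leq1$.

\medskip
\emph{Claim:} Suppose that round~$j$ cannot be reduced to~$b'$, and let $\rho>j$ be an integer. Then there is a system on~$W$ with parameters
\[
\bigl(\,O(2^j\rho/k),\ O(\max\{1,2^{-\rho}k/b'\}),\ 5\delta\,\bigr)
\]
in which every body is a union of $O(\rho)$ connected sets, each meeting~$W_j$ and of $w_j$-weight at most $1+2^{-j-1}$.

\begin{proof}[Proof of Claim]
For (S1), take the flow of load $1/k$ described above, and discard the paths that have an end outside~$W_j$ or weight greater than~1.

For (S2), let $q$ be admissible. The vertices of degree at least~$b'$ in $H_j(q)$ have measure at least $2^{-j-1}\delta$. By~(\ref{growth}), a ball of radius $O(\rho)$ around them has measure at least $0.8$, and one more step reaches all but $\delta k$ vertices of $H_j(q)$. Using~(\ref{growth}) again, we find $(1-3\delta)k$ vertices~$x$ for which a ball of radius $O(\rho)$ around~$x$ has measure at least $1/\Delta'$, where $\Delta':=\max\{1.25,2^{-\rho}k/b'\}$. Send the mass $\pi(x)$ uniformly to this ball, along walks in $H_j(q)$. We obtain a flow~$f$ on links of the required form, with mass at least $1-3\delta$, start marginal at most~$\pi$, mass at most $\Delta'/k^2$ on each pair, and $\int q\,df=O(\rho)$. By the minimax theorem one such flow works for all admissible~$q$. Its load is then $O(2^j\rho/k)$.

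Let $\sigma$ be its end marginal. Discard the links ending at a label~$z$ with $\sigma(z)<\delta\pi(z)$. For any two remaining links $e,e'$ with the same end~$z$, give mass $f(e)f(e')/\sigma(z)$ to the concatenation of~$e$ and the reverse of~$e'$. This flow has mass at least $1-4\delta$, both marginals at most~$\pi$, at most twice the load, and mass at most $\Delta'/(\delta k^2)$ on each pair.
\end{proof}

Let $b\geq2$ be the least integer to which round~0 can be reduced, and put $b_j:=b/100^{j-1}$. Reduce round~0 to~$b_1$, round~1 to~$b_2$, and so on, until some round $i\geq1$ cannot be reduced to~$b_{i+1}$. Let $r\geq7$ be an integer to be fixed below; the constants in $O(\cdot)$ do not depend on it.

Apply the claim with $j=0$, $b'=b-1$ and $\rho=r$, obtaining a load parameter $\phi=O(r/k)$. Replace each body by an induced path between its ends, and discard the links of $w_i$-weight greater than~$\phi k$. A unit flow loses at most~$\delta$ in this way. Call the resulting system~$\Sigma$. Let $\Sigma_1$ be the system given by the claim for $j=i$, $b'=b_{i+1}$ and $\rho=ri$. It has load parameter $\phi_1=O(2^iri/k)$, and $\phi_1\geq1/k$. For both systems we may take the third parameter to be~$6\delta$ and the second to be the same
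\[
\Delta=O(\max\{1,2^{-r}k/b\}).
\]
Let $C$ be the constant of Lemma~\ref{shorten} for~$6\delta$. It suffices to find $\Sigma^*$ and~$\beta$ for which that lemma applies to~$\Sigma$, since then $C\beta\ell\leq\ell/\Delta$, and $72\delta\leq10^{-7}$.

If $b>2^{-r}k$, then $\Delta=O(1)$. We take $\Sigma^*=\Sigma$, with empty tails, and $\beta=25\sqrt{d\ell\phi}$. The hypotheses hold by Lemma~\ref{rare} and~(\ref{load}), provided that $d\ell/k$ is small in terms of~$r$. So assume that $b\leq2^{-r}k$. Put
\[
\beta:=cr^4b/k
\]
for a large absolute constant~$c$. Then $\beta\Delta=O(r^42^{-r})$, and we fix~$r$ so that $\beta\Delta\leq1/C$.

\paragraph{Shortening $\Sigma_1$.}
A \emph{part} is a connected set that meets~$W_i$ and has $w_i$-weight at most $1+2^{-i-1}$. Since $\Gamma_i(w_i)[W_i]$ has all degrees less than~$b_i$, we have:
\begin{equation}\label{parts}
\parbox{0.82\textwidth}{If $X$ is a part, or a connected set of $w_i$-weight at most $2^{-i-1}$, then some set of at most $b_i$ vertices meets every part that touches~$X$.}
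\end{equation}
In the second case, first add to~$X$ one part that touches it; the union meets~$W_i$ and has weight at most $1+2^{-i}$.

Each body of~$\Sigma_1$ is a union of $O(ri)$ parts. By~(\ref{parts}) it touches mass at most~$\beta_1$ of any unit flow of~$\Sigma_1$, where $\beta_1$ is a sufficiently large constant multiple of $ri\,b_i\phi_1$. Thus
\[
b_i/k\leq\beta_1=O(r^2i^22^ib_i/k),
\]
and in particular $\beta_1\leq\beta$. Apply Lemma~\ref{shorten} with $\beta_1$ and with $\Sigma_1$ in the role of both systems. We obtain a $C\beta_1\ell$-short $(22\phi_1,\Delta,72\delta)$-system~$\Sigma^*$ over~$\Sigma_1$, and hence over~$\Sigma$. It has at least one link, so $C\beta_1\ell\geq1$. Therefore $d\leq Cd\ell\beta_1\leq k\beta_1$.

\paragraph{Shortening $\Sigma$.}
Let $g$ be a unit flow of~$\Sigma^*$, or the law of its tails. By the description of links and tails in Lemma~\ref{shorten}, a set~$X$ as in~(\ref{parts}) touches $g$-mass $O(b_i\phi_1)$. (This is the reason for keeping shadows.) Hence every body or tail of~$\Sigma^*$ touches $g$-mass $O(\beta_1)$.

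By repeatedly removing a maximal initial segment of weight at most~$\theta$ together with the next vertex, we see:
\begin{equation}\label{split}
\parbox{0.82\textwidth}{A path of weight $w$ splits into at most $w/\theta+1$ subpaths of weight at most~$\theta$ and at most $w/\theta$ single vertices.}
\end{equation}
A body~$X$ of~$\Sigma$ has $w_i$-weight $O(r)$. Taking $\theta=2^{-i-1}$, and using~(\ref{parts}) for the subpaths and~(\ref{load}) for the single vertices, we get
\[
g\{Y:X\to Y\}=O\bigl(r2^i(b_i+d)\phi_1\bigr)=O(r^2i4^i\beta_1)=O(r^4i^38^ib_i/k)=O(r^4b/k).
\]
Conversely, if $X$ is a body of~$\Sigma^*$ and $f$ a unit flow of~$\Sigma$, then~(\ref{load}) gives $f\{Y:X\to Y\}\leq Cd\ell\phi\beta_1\leq\beta_1$.

These estimates prove (a) and~(c) of Lemma~\ref{shorten}, and the part of~(b) that concerns~$\tau$. The other part of~(b) follows from~(\ref{load}), as $d\phi\leq1/(C\ell)$.
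\qed

\subsection{Proof of Lemma~\ref{none}}

Suppose that $\Sigma$ is an $(\ell/\Delta)$-short $(\phi_0,\Delta,\delta)$-system, where $\delta=10^{-7}$. Put $\phi:=22\phi_0$ and $\gamma:=d\ell\phi$. Consider the $L$-short $(\phi,\Delta,12\delta)$-systems over~$\Sigma$ whose tails have at most $2\ell/\Delta$ vertices and a law of load at most~$\phi$. One such system is $\Sigma$ itself. Choose one, $\Sigma'$, with the integer~$L$ minimal, so that $1\leq L\leq\ell/\Delta$. From now on $\pi$, links and norms refer to~$\Sigma'$.

Let $\alpha:=10^{-3}$, let $K$ be a large absolute constant, and put $\beta:=KdL\phi$. Then
\begin{equation}\label{small}
\beta\Delta\leq K\gamma\qquad\text{and}\qquad\beta\ell=K\gamma L ,
\end{equation}
and we may assume that $K\gamma$ is as small as we like. If Lemma~\ref{shorten} applied with a constant multiple of~$\beta$, it would contradict the choice of~$L$. The obstacle is that a long path may touch many links. We shall either avoid these links or use such paths as bridges.

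A \emph{star} is a pair $(I,\lambda)$, where $I$ is an induced path and $\lambda$ is a flow of mass~1 and norm at most $1/\beta$, all of whose bodies~$Q$ satisfy $I\to Q$ and $Q\not\to I$. Consider the measures~$z$ on stars such that
\begin{itemize}
\item the total mass of $z$ is at most~$\alpha$;
\item for every vertex~$v$, the integral of $\mathbf 1[v\in I]+\lambda\{v\in Q^+\}$ is at most~$\phi$;
\item the integral of the sum of the two marginals of~$\lambda$ is at most~$2\pi$.
\end{itemize}
Choose $z$ to maximise $\int(|V|-|I|)\,dz$. This is a finite linear program, since for each~$I$ the flows~$\lambda$ form a polytope. By duality there are a price~$q$ and a number $\Lambda\leq|V|$ such that every star satisfies
\begin{equation}\label{dual}
|I|+q(I)+\int q\,d\lambda\geq\Lambda ,
\end{equation}
with equality on the support of~$z$. Here $|V|-\Lambda$ is the dual variable of the first constraint, so $\Lambda=|V|$ unless $z$ has mass~$\alpha$. In either case $\Lambda>0$. By complementary slackness, $\|q\|=\int\bigl(q(I)+\int q\,d\lambda\bigr)dz\leq\alpha\Lambda$.

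Let $\Sigma^*$ consist of the links of price less than $\Lambda/2$. A unit flow has mass at most $2\alpha$ on the other links, so $\Sigma^*$ is a $(\phi,\Delta,0.01)$-system over~$\Sigma$. Give each vertex the weight $w(v):=(1+q(v))/\Lambda$, and let $f$ be a unit flow of~$\Sigma^*$. If $I$ is an induced path with $w(I)\leq1/2$, then the links with $I\to Q$ and $Q\not\to I$ have $f$-mass less than~$\beta$. Otherwise we could normalise them to a star violating~(\ref{dual}). By~(\ref{split}) and~(\ref{load}), every induced path~$X$ therefore satisfies
\[
f\{Q: X\to Q,\ Q\not\to X\}\leq(2w(X)+1)(\beta+d\phi).
\]
The pairs with $Q\to X$ are bounded by~(\ref{load}), since $|Q|\leq L$. Hence:
\begin{equation}\label{cover}
\parbox{0.82\textwidth}{If $g$ is a measure on induced paths, of mass at most~1 and load $O(\phi)$, and $\int w\,dg\leq2$, then $\ip gf=O(\beta)$ for every unit flow~$f$ of~$\Sigma^*$.}
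\end{equation}

Suppose first that $\Lambda=|V|$. Then every measure~$g$ of mass at most~1 and load at most~$\phi$ has $\int w\,dg\leq1+\alpha$. So~(\ref{cover}) gives condition~(a) of Lemma~\ref{shorten} for $\Sigma$ and~$\Sigma^*$, with $O(\beta)$ in place of~$\beta$. By~(\ref{load}), the masses in (b) and~(c) are at most $\gamma|X|/\ell\leq2\gamma/\Delta$. In view of~(\ref{small}), the lemma yields an $O(K\gamma L)$-short system of the kind considered above. This contradicts the minimality of~$L$.

So $z$ has mass~$\alpha$. Any two unit flows of~$\Sigma^*$ satisfy $\ip f{f'}\leq2dL\phi$. We apply Lemma~\ref{cycle} to~$\Sigma^*$, with $\eta=1/4$ and a large constant multiple of~$\beta$, and obtain a gate with start distribution~$\pi_0$.

Choose a star $(I,\lambda)$ according to $z/\alpha$, and then a link according to~$\lambda$. Let $\sigma\leq2\pi/\alpha$ be the overall law of the start~$x$ of this link. By scaling (S1), there is a flow of~$\Sigma'$ from $\sigma$ to~$\pi_0$, of norm $O(1)$ and mass at least $1-24\delta/\alpha$. If $\sigma(x)<\pi(x)/100$, we fail. Otherwise we follow this flow from~$x$, and then append a gate. The probability of failure is less than $0.02$.

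Given the star, do all this twice, independently. For $j=1,2$, let $Q_j$ be the body chosen from~$\lambda$, let $Q'_j$ be the next body, and let $P_j$ be the gate. The set $S_j:=Q_j\cup Q'_j\cup P_j$ is connected, touches~$I$, and has $O(L)$ vertices. Let $v_j$ be the first vertex of~$I$ that touches~$S_j$, and let $X_j$ consist of~$v_j$ and the (at most) $L-1$ vertices of~$I$ just before it.

Given the star, $x$ has law at most $\pi/\beta$. So on the event of success, the conditional law of $(Q'_j,P_j)$ is at most $100/\beta$ times its unconditional law. As $I$ has load at most $\phi/\alpha$ and $Q_j\not\to I$, it follows from~(\ref{load}) that $S_j\to I$ has probability $O(dL\phi/\beta)=O(1/K)$. It also follows that $S_j$ has conditional load $O(\phi/\beta)$. So each of the events
\[
S_1\to S_2,\qquad S_2\to S_1,\qquad X_1\to S_2,\qquad X_2\to S_1
\]
has probability $O(1/K)$ as well. For large~$K$, with probability at least $1/2$ both attempts succeed and none of these six events occurs.

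In that case $v_1\neq v_2$; say $v_1$ comes first. Let $I'$ be the subpath of~$I$ that ends at~$v_2$ and starts at the last vertex before~$v_2$ that touches~$S_1$. Since $X_2$ does not touch~$S_1$, we have $|I'|>L$. The sets $S_1,S_2$ do not touch each other, and $I'$ is a bridge between them. So a shortest path in $Q'_1\cup Q_1\cup I'\cup Q_2\cup Q'_2$ from a vertex touching~$P_1$ to a vertex touching~$P_2$ contains~$I'$. Thus, with probability at least $1/2$, the set
\[
R:=Q'_1\cup Q_1\cup I\cup Q_2\cup Q'_2
\]
contains a bridge between the two gates on more than~$L$ vertices.

On the other hand, equality in~(\ref{dual}) gives $w(I)\leq1$. So $R$ satisfies condition~(i) of Lemma~\ref{cycle}, by~(\ref{cover}) for~$I$ and by~(\ref{load}) for the four short bodies. It satisfies~(ii) because it has load $O(\phi)$. Hence bridges on more than $O(\beta\ell)=O(K\gamma L)$ vertices occur with probability at most $1/4$. This is a contradiction for small~$\gamma$.
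\qed

\section{Optimality and bipartite subgraphs}\label{sec:sharp}

Let $d\geq2$ and $\ell\geq4$, and put $m:=\lfloor(d+1)/3\rfloor$ and $n:=\lfloor\ell/2\rfloor$. Subdivide every edge of~$K_n$ once. Then replace every vertex by a clique of size~$m$, joining two cliques completely if the vertices were adjacent.

The vertices that replace subdividing vertices have degree $3m-1\leq d$, and without them only disjoint copies of~$K_m$ remain. So the graph is $d$-degenerate. A chordless cycle other than a triangle meets each clique at most once, and hence has length at most $2n\leq\ell$. Contracting a perfect matching between each subdividing clique and one of its two neighbouring cliques produces~$K_{mn}$. The tree-width is therefore at least $mn-1=\Omega(d\ell)$, matching Theorem~\ref{main}.

For Corollary~\ref{bipartite} we need a quantitative form of the theorem of K\"uhn and Osthus, due to Du, Gir\~ao, Hunter, McCarty and Scott.

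\begin{theorem}[\cite{dghms}]\label{degree}
There is a constant~$c$ such that, for all $h,s\geq2$, every graph of average degree at least $h^{cs^3}$ contains $K_{s,s}$ as a subgraph or a subdivision of~$K_h$ as an induced subgraph.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{bipartite}]
Choose $s\geq2$ with $F\sub K_{s,s}$, and let $G$ be an $\ell$-chordal graph with no $K_{s,s}$ subgraph. Suppose that $G$ contains an induced subdivision of~$K_h$, where $h=\ell^{2s}$. Since $G$ has no~$K_{2s}$, Ramsey's theorem gives $\ell$ pairwise non-adjacent branch vertices. These lie on a chordless cycle of length at least~$2\ell$, which is impossible. By Theorem~\ref{degree}, $G$ is $\ell^{O(s^4)}$-degenerate, and by Theorem~\ref{main} its tree-width is $\ell^{O(s^4)}$.
\end{proof}

\section{Open problems}\label{sec:open}

The bounds in terms of the maximum degree have short proofs and good constants. Our proof of Theorem~\ref{main} has neither property, and it does not construct a tree-decomposition. This leaves the following questions.
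\begin{enumerate}
\item What is the best constant in Theorem~\ref{main}?
\item Is there a version for dense graphs? Suppose that every induced subgraph of an $\ell$-chordal graph has a vertex whose closed neighbourhood has independence number at most~$d$. Must the graph have a tree-decomposition whose parts have independence number $O(d\ell)$?
\item Theorem~\ref{main} reduces the best bound in~(\ref{weissauer}), up to a factor $O(\ell)$, to the largest degeneracy of an $\ell$-chordal graph with no $K_{s,s}$ subgraph. How large can this degeneracy be?
\end{enumerate}

\end{document}
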